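\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,parskip,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\M{\mathsf{M}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\fa{\mathfrak{a}}
\def\Ok{\mathsf{O}_\kappa}
\def\Qk{\mathsf{Q}_\kappa}
\def\Xk{\mathbb{X}_\kappa}
\def\pk{\pi_\kappa}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\gd}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rp}{Re}

\begin{document}

\title[Admissible weights on singular manifolds]{Admissible weights and bounded $H^\infty$-calculus for singular parabolic equations on manifolds with singularities}
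\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weighted $L_p$-spaces in which a degenerate or singular elliptic operator on a singular manifold generates a positive semigroup, the domain being the natural weighted Sobolev space. We also prove that, with this domain, generation of an analytic semigroup always implies a bounded $H^\infty$-calculus. Neither result restricts the shape of the singularities. We deduce a corrected, sharp and stronger form of a generation theorem of Y.~Shao, and a weighted $H^\infty$-calculus for the Dirichlet Laplacian on Lipschitz and rougher domains.
\end{abstract}
\maketitle

\section{\bf Introduction}

This article concerns the equation $u_t+\cA u=f$ in weighted $L_p$-spaces over a {\em singular manifold} $(\M,g;\rho)$. The term is due to H.~Amann \cite{Ama13} and means that $g/\rho^2$ has bounded geometry. Cones and wedges are of this kind. So is every proper open subset of $\R^m$, with $\rho$ comparable to the distance to the boundary. The operators are
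\begin{equation}\label{A}
\cA u=-\dv(\vec a\cdot\gd u)+\nabla_{a_1}u+a_0u,
\end{equation}
where $\vec a$, $a_1$ and $a_0$ have sizes $\rho^{2-\lambda}$, $O(\rho^{1-\lambda})$ and $O(\rho^{-\lambda})$. Thus all three terms are equally strong near the singularities. For $\lambda=0$, they generate analytic semigroups for all power weights \cite{Ama13b}.

The case $\lambda\ne0$ was taken up by Y.~Shao \cite{Shao}, whose paper we quote in its version of February 2015. Its main theorem, \cite[Theorem~5.18]{Shao}, assumes that $\rho\le1$ and that, where $\rho$ is small, $|\nabla\rho|\sim1$, $\Delta\rho$ is bounded and the level sets of $\rho$ are compact. For $\vec a=\rho^{2-\lambda}{\rm id}$ and $0\le\lambda\neq1$, it asserts that
\begin{equation}\label{gen}
\cA\in\cH\big(\mathring W^{2,\lambda'-\lambda}_p(\M,V),L^{\lambda'}_p(\M,V)\big)
\end{equation}
for every $\lambda'\in\R$. That is, $-\cA$ generates an analytic semigroup on the second space with the first as domain. Tensor bundles $V\neq\C$ are admitted only if $p=2$.

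This assertion needs a restriction on the weight. Take $\M=(0,1)$, $\rho=x(1-x)$, $\cA=-\partial_x^2$ and $\lambda=\lambda'=2$. All the hypotheses hold, but $e^{zx}\in W^{2,0}_p(\M)=\mathring W^{2,0}_p(\M)$ for each $z\in\C$. Hence every complex number is an eigenvalue, and \eqref{gen} fails. The difficulty lies in condition (H3) of \cite[Section~5.1]{Shao}. It cannot be secured by enlarging the parameter $M$ there, because the terms of order $M^2$ in the required inequality cancel.

We determine which weights are admissible, and prove more than generation for them. There are three main results.

First, on an arbitrary singular manifold, \eqref{gen} by itself implies that a translate of $\cA$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$, and hence maximal regularity (Theorem~\ref{calculus}). This holds for all $1<p<\infty$, all tensor bundles, anisotropic $\vec a$, complex lower order terms, and weights which need not be powers of $\rho$.

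Second, for scalar operators with real coefficients on an arbitrary singular manifold, we give a necessary and sufficient condition for generating a positive semigroup. The weight must factor through a supersolution of the operator and one of its adjoint (Theorem~\ref{char}). The same condition is sufficient on every tensor bundle.

Third, we evaluate this condition on a class of manifolds which contains those of \cite[Theorem~5.18]{Shao} (Theorem~\ref{main}). As an illustration, keep the geometric hypotheses above, and let $\partial\M=\emptyset$, $\inf\rho=0$, $\lambda>0$ and $\cA=-\dv(\rho^{2-\lambda}\gd\,\cdot)$ on functions. Then
\begin{equation}\label{range}
\eqref{gen}\text{ holds}\iff \lambda'+1/p\ \text{ lies strictly between $1$ and $\lambda$}.
\end{equation}

Such intervals are well known for model operators. See Krylov \cite{Kry99} for the half-space, and \cite{MNS1,MNS2,MOSS} for homogeneous degenerate operators. A large potential term removes the restriction on the weight; see \cite[Section~3]{Shao} and, for very rough coefficients on $\R^m$, \cite{KR}. The closest predecessor of our second result is due to Seo \cite{Seo}. On domains with Hardy's inequality, that work solves the Poisson and heat equations with weights built from a superharmonic function. Its condition is a sufficient one, and its main theorem does not give a functional calculus.

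Weighted $H^\infty$-calculi are known for cone operators \cite{CSS,SS}, and for the Dirichlet Laplacian on $C^1$-domains \cite{LLRV} and on cones and wedges with $C^2$ cross-section \cite{CLW}. The proofs use, respectively, a pseudodifferential calculus, flattening of the boundary, and refined kernel bounds. Our argument needs no description of the singular set. In particular it applies to Lipschitz domains, a case raised in the introduction of \cite{LLRV}; see Theorem~\ref{rough}. We do not treat the Neumann conditions and higher order spaces of \cite{LLRV}, nor the description in \cite{CLW,LLRV} of domains larger than the one in \eqref{gen}.

Several of our tools are borrowed. The localization follows \cite{Ama13,Kry99}. Decay is obtained by conjugation, as in the method of Combes--Thomas and Davies \cite{Dav}, and comparing resolvents to transfer a calculus is a familiar device, cf.\ \cite{KKW}. Estimates by supersolutions occur in \cite{DH,Seo}. Their converse rests on the iteration of \cite{CJR,Gag}.

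The plan is as follows. Section~2 collects local estimates. Section~3 establishes the functional calculus, and Section~4 determines the admissible weights. Section~5 treats Laplacians, degenerate equations on smooth domains, and operators of Heston type.

{\bf Assumptions on manifolds:}
$(\M,g;\rho)$ is a smooth $m$-dimensional singular manifold in the sense of \cite{Ama13}, with or without boundary. It has a countable atlas $\varphi_\kappa:\Ok\to\Qk=(-1,1)^m\cap\Xk$, where $\Xk$ is $\R^m$ or a closed half-space, with the following properties, uniformly in $\kappa$.
\begin{itemize}
\item[(M1)] For some $r_*<1$ the sets $\varphi_\kappa^{-1}(r_*\Qk)$ cover $\M$. Each patch meets boundedly many others, and each derivative of the transition maps is bounded.
\item[(M2)] If $\rho_\kappa=\rho(\varphi_\kappa^{-1}(0))$, then $(\rho/\rho_\kappa)^{\pm1}$, $\rho_\kappa^{-2}g_{ij}$, $\rho_\kappa^2g^{ij}$ and each of their coordinate derivatives are bounded.
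\end{itemize}
We fix $\pk\in C_c^\infty(\Ok,[0,1])$ with $\sum\pk^2=1$ and uniformly bounded coordinate derivatives \cite[Lemma~3.2]{Ama13}. The metric $g/\rho^2$ is complete.

{\bf Notations:}
Throughout, $1<p<\infty$, $p'=p/(p-1)$, $\lambda\in\R$ and
$$\nu:=\rho^{-\lambda}.$$
$V$ is the complex $(\sigma,\tau)$-tensor bundle, with the norm $|\cdot|$ and the connection $\nabla$ induced by $g$. Integrals over $\M$ are taken with respect to $dV_g$. We put $\Sigma_\theta=\{z\ne0:|\arg z|\le\theta\}$. The bounded holomorphic functions on the interior of $\Sigma_\theta$ form $H^\infty(\theta)$, and those with power decay at $0$ and $\infty$ form $H_0^\infty(\theta)$. An injective sectorial operator $T$ has a bounded $H^\infty$-calculus if $\|f(T)\|\le C\|f\|_\infty$ on $H^\infty_0(\theta)$ for some $\theta$. The infimum of these $\theta$ is the angle of the calculus.

\section{\bf Preliminaries}

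\subsection{\bf Weighted function spaces}
A {\em weight} is a function $w\in C^\infty(\M,(0,\infty))$ with
$$\langle w\rangle:=\sup\big(\rho|\nabla\log w|+\rho^2|\nabla^2\log w|\big)<\infty.$$
The function $\rho$ is a weight, and so are products and real powers of weights. On $\Ok$ a weight is uniformly comparable to its value $w_\kappa$ at the center. For $n=0,1,2$, let $W^n_p(w)$ consist of the $W^n_{p,loc}$-sections of $V$ for which
$$\|u\|_{n,w}^p:=\sum_{i\le n}\int w^p\rho^{ip}|\nabla^iu|^p<\infty,$$
and put $L_p(w)=W^0_p(w)$. In a chart we identify a section with its components. As in \cite{Ama13}, (M1) and (M2) give, with $c_\kappa=w_\kappa\rho_\kappa^{\sigma-\tau+m/p}$,
\begin{equation}\label{loc}
\|u\|_{n,w}^p\sim\sum_\kappa c_\kappa^p\|u\|^p_{W^n_p(\Qk)}\sim\sum_\kappa c_\kappa^p\|\pk u\|^p_{W^n_p(\Xk)}.
\end{equation}
The Euclidean interpolation inequality and Cauchy--Schwarz therefore yield
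\begin{equation}\label{interp}
\|u\|^2_{1,\sqrt{w_0w_1}}\le C\|u\|_{0,w_0}\|u\|_{2,w_1}.
\end{equation}
Given a weight $w$, we set
$$E_0=L_p(w),\qquad E_1=\{u\in E_0\cap W^2_p(\nu w):u|_{\partial\M}=0\}.$$
We write $\|\cdot\|$ for the norm of $E_0$ and for the associated operator norm. The space $\cD_0$ of smooth compactly supported sections vanishing on $\partial\M$ is dense in $E_1$, by \eqref{loc}, odd reflection and mollification.

If $\rho^\lambda$ is bounded and $w=\rho^{\lambda'+\tau-\sigma}$, then $(E_1,E_0)$ is the pair in \eqref{gen}. When $\partial\M\ne\emptyset$, we read the circle in \eqref{gen} as the Dirichlet condition.

\subsection{\bf Local models}
We always assume that the operator \eqref{A} is $(\rho,\lambda)$-regular and $(\rho,\lambda)$-singular elliptic, in the terminology of \cite{Shao}. This means that $\vec a$ is a real symmetric $(1,1)$-tensor field of class $C^1$, that the complex vector field $a_1$ and function $a_0$ are measurable, and that
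$$(\vec a\cdot\xi|\xi)\ge c\rho^2\nu|\xi|^2,\qquad \rho^{-2}|\vec a|+\rho^{-1}|\nabla\vec a|+\rho^{-1}|a_1|+|a_0|\le C\nu$$
with $c>0$. Then $\cA:E_1\to E_0$ is bounded. On $\Qk$ we have
$$\cA=\nu_\kappa(L_\kappa+N_\kappa),\qquad L_\kappa=1-\partial_i(a_\kappa^{ij}\partial_j\,\cdot).$$
Here $L_\kappa$ acts componentwise, and $N_\kappa$ is a first order system with uniformly bounded coefficients. We extend $a^{ij}_\kappa$ to $\Xk$ by composing with the nearest point projection onto $\overline{\Qk}$. These matrices are real and symmetric, and they are bounded, Lipschitz and elliptic uniformly in $\kappa$.

\begin{lem}\label{model}
Let $1<q<\infty$ and $0<\theta<\pi$. Consider $L_\kappa$ in $L_q(\Xk)$ with domain $W^2_q\cap\mathring W^1_q$. For $\mu\in\Sigma_\theta\cup\{0\}$ the operator $\mu+L_\kappa$ is bijective, and
$$\sum_{i=0}^2(1+|\mu|)^{1-i/2}\|v\|_{W^i_q}\le C\|(\mu+L_\kappa)v\|_{L_q}.$$
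For $f\in H^\infty(\theta)$ the norm of $f(L_\kappa)$ is at most $C\|f\|_\infty$. The constants do not depend on $\kappa$. Moreover, $L_\kappa$ extends to an isomorphism $\mathring W^1_q\to W^{-1}_q$.
\end{lem}
\begin{proof}
These facts are classical. The operator $L_\kappa-1$ is self-adjoint and nonnegative in $L_2$. Its heat kernel has Gaussian bounds, also for complex time, which depend only on the ellipticity bounds \cite[Chapter~3]{Dav}. They give the estimate for $i=0$ and, by \cite{DR}, the calculus. The description of the domain and the estimate $\|v\|_{W^2_q}\le C(\|L_\kappa v\|_{L_q}+\|v\|_{L_q})$ belong to the $W^2_q$-theory for uniformly continuous coefficients \cite{Kry08}. This gives $i=2$, and $i=1$ follows by interpolation. The last assertion follows by duality and interpolation.
\end{proof}

\begin{lem}\label{apriori}
Let $0<\theta<\pi$. For $\mu\in\Sigma_\theta$ and $u\in E_1$,
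$$|\mu|\|u\|+\|u\|_{2,\nu w}\le C\big(\|(\mu+\cA)u\|+\|\nu u\|\big).$$
\end{lem}
\begin{proof}
We have $(\mu+\nu_\kappa L_\kappa)\pk u=\pk(\mu+\cA)u+\nu_\kappa([L_\kappa,\pk]-\pk N_\kappa)u$. Apply Lemma~\ref{model} with the parameter $\mu/\nu_\kappa$ and sum by \eqref{loc}. This gives the estimate with $\|u\|_{1,\nu w}$ in place of $\|\nu u\|$. Now use \eqref{interp} with $w_0=w_1=\nu w$.
\end{proof}

For $\mu\in\Sigma_\theta$ we define the parametrix
$$\cP(\mu)=\sum_\kappa\pk(\mu+\nu_\kappa L_\kappa)^{-1}\pk:E_0\to E_1.$$
It satisfies $(\mu+\cA)\cP(\mu)=1+\cZ(\mu)$, where
$$\cZ(\mu)=\sum_\kappa\big([L_\kappa,\pk]+N_\kappa\pk\big)(\mu/\nu_\kappa+L_\kappa)^{-1}\pk.$$
For $j\in\mathbb Z$, let $\one_j$ be the indicator function of $\{2^j\le\nu<2^{j+1}\}$. By Lemma~\ref{model} and \eqref{loc},
\begin{equation}\label{PZ}
\|\one_j\cP(\mu)\one_l\|\le\frac{C}{|\mu|+2^l},\qquad
\|\one_j\cZ(\mu)\one_l\|\le C\Big(\frac{2^l}{|\mu|+2^l}\Big)^{1/2}.
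\end{equation}
Since $\nu\sim\nu_\kappa$ on $\Ok$, both blocks vanish when $|j-l|$ exceeds a fixed number $N$.

\section{\bf Functional calculus of $(\rho,\lambda)$-singular elliptic operators}

For $\omega\ge0$ and $0<\theta<\pi$, consider the following condition.
\begin{itemize}
\item[(R$_{\omega,\theta}$)] For every $\mu\in\omega+\Sigma_\theta$ the map $\mu+\cA:E_1\to E_0$ is bijective, and $\|\nu(\mu+\cA)^{-1}\|$ is bounded independently of $\mu$.
\end{itemize}
By Lemma~\ref{apriori} and the resolvent characterization of analytic semigroups, $\cA\in\cH(E_1,E_0)$ if and only if (R$_{\omega,\pi/2}$) holds for some $\omega$.

\begin{theorem}\label{calculus}
Suppose that {\rm(R$_{\omega,\theta}$)} holds for the weight $w$.
\begin{itemize}
\item[(a)] It also holds for the weights $w\nu^t$ with $|t|$ small.
\item[(b)] $\omega+\cA$ has a bounded $H^\infty$-calculus in $E_0$ of angle less than $\pi-\theta$.
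\item[(c)] More generally, there is $\theta_0<\pi-\theta$ such that, for $0\le t\le1$,
$$\|f(\omega+\cA)u\|_{0,w\nu^t}\le C\|f\|_\infty\|u\|_{0,w\nu^t},\qquad f\in H^\infty_0(\theta_0),\ u\in E_0\cap L_p(w\nu^t).$$
\end{itemize}
\end{theorem}
\begin{proof}
(i) Write $\cR(\mu)=(\mu+\cA)^{-1}$. If $z\in\Sigma_\theta$, then $\mu=\omega+z\in\Sigma_\theta$ and $|\mu|\ge c|z|$. So Lemma~\ref{apriori} gives
\begin{equation}\label{full}
|z|\|\cR(\mu)u\|+\|\cR(\mu)u\|_{2,\nu w}\le C\|u\|.
\end{equation}
By a Neumann series, this remains true for $z\in\Sigma_{\theta'}$ with some $\theta'\in(\theta,\pi)$. Letting $z\to0$, we get $\|\nu u\|\le C\|(\omega+\cA)u\|$ on $E_1$. Thus $\omega+\cA$ is injective and sectorial. In the rest of the proof, $\mu=\omega+z$ with $z\in\Sigma_{\theta'}$, and $r=|z|$.

(ii) If $\chi$ is a weight with $\langle\chi\rangle\le1$, the product rule gives
$$\|(\chi\cA\chi^{-1}-\cA)u\|\le C\langle\chi\rangle\|u\|_{1,\nu w}.$$
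Hence, if $\langle\chi\rangle$ is below a threshold independent of $\mu$, then $\mu+\chi\cA\chi^{-1}:E_1\to E_0$ is bijective and its inverse satisfies \eqref{full} with constant $2C$. The choice $\chi=\nu^t$ proves (a).

Next take
$$\chi=\Big(\frac{\nu+2^l}{\nu+2^j}\Big)^{\eps},\qquad j,l\in\mathbb Z.$$
Since $\langle\nu+c\rangle$ is bounded uniformly in $c>0$, one small $\eps>0$ works for all $j,l$. Both $\chi$ and $1/\chi$ are bounded, so multiplication by $\chi$ is an automorphism of $E_0$ and of $E_1$. The inverse just obtained therefore equals $\chi\cR(\mu)\chi^{-1}$, and $\|(r+\nu)\chi\cR(\mu)\chi^{-1}\|\le C$. The value of $\chi$ where $\nu\sim2^l$, divided by its value where $\nu\sim2^j$, is comparable to $2^{-\eps|j-l|}$. Consequently
\begin{equation}\label{decay}
\|\one_j\cR(\mu)\one_l\|\le C\,\frac{2^{-\eps|j-l|}}{r+2^j}.
\end{equation}

(iii) Iterating the identity $\cR=\cP-\cR\cZ$ gives
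$$\cR-\cP=-\cP\cZ+\cP\cZ^2-\cR\cZ^3.$$
By \eqref{PZ} and \eqref{decay},
$$\|\one_j(\cR-\cP)(\mu)\one_l\|\le C\,\frac{\one_{\{|j-l|\le3N\}}\,2^{l/2}}{(r+2^l)^{3/2}}+C\,\frac{2^{-\eps|j-l|}}{r+2^j}\Big(\frac{2^l}{r+2^l}\Big)^{3/2}.$$
The integral $\int_0^\infty(x+2^n)^{-1}(x+1)^{-3/2}dx$ is at most $C2^{-n}$ for $n\ge0$, and at most $C(1+|n|)$ for $n<0$. Therefore
\begin{equation}\label{blocks}
\int_{\partial\Sigma_{\theta'}}\|\one_j(\cR-\cP)(\omega+z)\one_l\|\,|dz|\le Cb_{j-l},\qquad b_n:=(1+|n|)2^{-\eps|n|-\max(n,0)}.
\end{equation}

(iv) Fix $\theta_0\in(\pi-\theta',\pi-\theta)$ and $f\in H_0^\infty(\theta_0)$. With the appropriate orientation of the contour,
$$f(\omega+\cA)=\sum_\kappa\pk f(\omega+\nu_\kappa L_\kappa)\pk+\frac1{2\pi i}\int_{\partial\Sigma_{\theta'}}f(-z)(\cR-\cP)(\omega+z)\,dz.$$
Apply Lemma~\ref{model} to the functions $f(\omega+\nu_\kappa\,\cdot)$ and use \eqref{loc}. This shows that the sum has norm at most $C\|f\|_\infty$ in $L_p(w\nu^t)$. That space is the $\ell_p$-sum of the ranges of the $\one_j$. By \eqref{blocks}, the $(j,l)$-block of the integral has norm at most $C\|f\|_\infty2^{t(j-l)}b_{j-l}$ in it. Since $\sum_n2^{tn}b_n$ is bounded for $0\le t\le1$, Young's inequality on $\mathbb Z$ proves (c). The case $t=0$ is (b).
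\end{proof}

As $E_0$ is a UMD space, the Dore--Venni theorem \cite{DV} has the following consequence.

\begin{cor}\label{MR}
Suppose that $\cA\in\cH(E_1,E_0)$. Then, for large $\omega$, the operator $\omega+\cA$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. If $1<q<\infty$, $T<\infty$, $f\in L_q(0,T;E_0)$ and $u_0\in(E_0,E_1)_{1-1/q,q}$, then the problem $u_t+\cA u=f$, $u(0)=u_0$, has a unique solution in $W^1_q(0,T;E_0)\cap L_q(0,T;E_1)$.
\end{cor}

\section{\bf Admissible weights}

\subsection{\bf Barriers on arbitrary singular manifolds}
In this subsection $a_1$ is real. For real functions $u,v\in W^1_{2,loc}(\M)$, one of which has compact support, put
$$\fa_\omega(u,v)=\int(\vec a\cdot\gd u|\gd v)+(\nabla_{a_1}u)v+(\omega+\Rp a_0)uv.$$
A {\em test function} is a nonnegative $W^1_2$-function with compact support and zero trace on $\partial\M$. By density, it suffices to check the inequalities below on the nonnegative elements of $C_c^\infty(\M\setminus\partial\M)$.

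\begin{definition}
Let $\omega\ge0$. A pair $\phi,\psi\in W^1_{2,loc}(\M)$ is an $\omega$-barrier for $(p,w)$ if $\phi$ is positive, $\phi$ and $1/\phi$ are locally bounded, and, with $h:=w^p(\nu\phi)^{p-1}$,
$$0\le\psi\le C_0h,\qquad \fa_\omega(\phi,\zeta)\ge0,\qquad \fa_\omega(\zeta,\psi)\ge\int\nu h\zeta$$
for some constant $C_0$ and all test functions $\zeta$.
\end{definition}

\begin{prop}\label{suff}
If there is an $\omega$-barrier for $(p,w)$, then {\rm(R$_{\omega,\pi/2}$)} holds on every tensor bundle. If in addition $V=\C$ and $a_0$ is real, then $(\mu+\cA)^{-1}\ge0$ for $\mu>\omega$.
\end{prop}
\begin{proof}
(i) Let $v$ be a Lipschitz test function and let $F\ge0$ be bounded with compact support. Suppose that $\fa_\omega(v,\zeta)\le\int F\zeta$ for all test functions $\zeta$. We claim that
\begin{equation}\label{rellich}
\|\nu v\|\le pC_0\|F\|.
\end{equation}
Put $z=v/\phi$ and $\Phi(z)=(z^2+\eta^2)^{p/2}-\eta^p$ with $\eta>0$. The function $\Phi$ is smooth and convex, and $\Phi(0)=\Phi'(0)=0$. So $\Phi'(z)\psi$, $\phi\Phi(z)$ and $(z\Phi'(z)-\Phi(z))\psi$ are test functions. Expanding by the product rule, we find
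\begin{align*}
\fa_\omega(v,\Phi'(z)\psi)&=\fa_\omega(\phi\Phi(z),\psi)+\fa_\omega\big(\phi,(z\Phi'(z)-\Phi(z))\psi\big)\\
&\quad+\int\Phi''(z)\phi\psi\,(\vec a\cdot\gd z|\gd z).
\end{align*}
The last two terms are nonnegative. Thus $\int\nu h\phi\Phi(z)\le C_0\int Fh\Phi'(z)$. As $\eta\to0$ this becomes $\|\nu v\|^p\le pC_0\int w^pF(\nu v)^{p-1}$, and H\"older's inequality gives \eqref{rellich}.

(ii) Let $u\in\cD_0$, $\Rp\mu\ge\omega$, $K\ge0$ and $f=(\mu+K\nu+\cA)u$. Put $v_\eta=(|u|^2+\eta^2)^{1/2}$. Since $\nabla$ is a metric connection, Cauchy--Schwarz gives Kato's inequality (cf.\ \cite{HSU})
$$-\dv(\vec a\cdot\gd v_\eta)+\nabla_{a_1}v_\eta+(\omega+\Rp a_0)\frac{|u|^2}{v_\eta}\le\frac{\Rp(f|u)}{v_\eta}\le|f|.$$
In the limit $\eta\to0$ we obtain $\fa_\omega(|u|,\zeta)\le\int|f|\zeta$. By \eqref{rellich} and density,
\begin{equation}\label{zero}
\|\nu u\|\le pC_0\|(\mu+K\nu+\cA)u\|,\qquad u\in E_1.
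\end{equation}

(iii) In view of \eqref{zero}, Lemma~\ref{apriori} and the method of continuity, (R$_{\omega,\pi/2}$) follows once $\mu+K\nu+\cA$ is onto for $\mu=\omega+1$ and one $K\ge0$. Let $n_\kappa=\nu/\nu_\kappa$ on $\Qk$ and $n_\kappa=1$ elsewhere, so that $n_\kappa\sim1$. As $L_\kappa$ is m-accretive in $L_p$, the equation
$$(\mu/\nu_\kappa+Kn_\kappa+L_\kappa)v=F$$
is uniquely solvable, with $K\|v\|_{L_p}\le C\|F\|_{L_p}$. Then $\|(\mu/\nu_\kappa+K+L_\kappa)v\|_{L_p}\le C\|F\|_{L_p}$, and Lemma~\ref{model} yields $\|v\|_{W^1_p}\le CK^{-1/2}\|F\|_{L_p}$. Form the parametrix of Section~2.2 with $L_\kappa+Kn_\kappa$ in place of $L_\kappa$. It is a right inverse of $\mu+K\nu+\cA$ up to an error of norm at most $CK^{-1/2}$. This gives surjectivity for large $K$.

(iv) Let $V=\C$, let $a_0$ and $u\in\cD_0$ be real, and let $\mu>\omega$ and $f=(\mu+\cA)u$. An $\omega$-barrier is also a $\mu$-barrier. Adding $\fa_\mu(|u|,\zeta)\le\int|f|\zeta$ and $\fa_\mu(u,\zeta)=\int f\zeta$, we get $\fa_\mu(u^+,\zeta)\le\int f^+\zeta$. Hence $\|\nu u^+\|\le pC_0\|f^+\|$. This extends to all real $u\in E_1$, so $f\le0$ implies $u\le0$.
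\end{proof}

\begin{theorem}\label{char}
Let $(\M,g;\rho)$ be any singular manifold, $\lambda\in\R$, $1<p<\infty$, and let $w$ be a weight. If $V=\C$ and $a_0,a_1$ are real, the following are equivalent.
\begin{itemize}
\item[(a)] $-\cA$, with domain $E_1$, generates a positive $C_0$-semigroup on $E_0$.
\item[(b)] For some $\omega\ge0$, the map $\omega+\cA:E_1\to E_0$ is bijective with positive inverse.
\item[(c)] For some $\omega\ge0$ there is an $\omega$-barrier for $(p,w)$.
\item[(d)] $\cA\in\cH(E_1,E_0)$, the semigroup is positive, and $\omega+\cA$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ for some $\omega\ge0$.
\end{itemize}
In this case (d), apart from positivity, holds on every tensor bundle.
\end{theorem}
\begin{proof}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are clear. Proposition~\ref{suff} and Theorem~\ref{calculus} give (c)$\Rightarrow$(d) and the last assertion. It remains to deduce (c) from (b).

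(i) The operator $T=\nu w(\omega+\cA)^{-1}w^{-1}$ is positive and bounded on the unweighted space $L_p(\M)$. Let $T'$ be its adjoint. For $y=(y_\kappa)\in\ell_{pp'}$ put
$$e[y]=\sum_\kappa\pk^2\rho_\kappa^{-m/p}|y_\kappa|^{p'},\qquad e'[y]=\sum_\kappa\pk^2\rho_\kappa^{-m/p'}|y_\kappa|^{p},$$
and
$$(Sy)_\kappa=\|Te[y]\|_{L_p(\Ok)}^{1/p'}+\|T'e'[y]\|_{L_{p'}(\Ok)}^{1/p}+\sum_{\mathsf O_\eta\cap\Ok\ne\emptyset}|y_\eta|.$$
The volume of $\Ok$ is comparable to $\rho_\kappa^m$. So (M1) gives $\|Sy\|_{\ell_{pp'}}\le C_1\|y\|_{\ell_{pp'}}$. By positivity, $(Te[y])^{1/p'}$ is at almost every point a weighted $\ell_{p'}$-seminorm of $y$, and $(T'e'[y])^{1/p}$ is a weighted $\ell_p$-seminorm. Hence each map $y\mapsto(Sy)_\kappa$ is a continuous seminorm. Choose a strictly positive $y^0\in\ell_{pp'}$ and set
$$y=\sum_{n\ge0}(2C_1)^{-n}S^ny^0.$$
Then $y>0$ and $Sy\le2C_1y$.

Write $e=e[y]$ and $e'=e'[y]$. The last term of $S$ shows that $y_\eta\sim y_\kappa$ for intersecting patches. Thus $e$ and $e'$ are weights, $e\sim\rho_\kappa^{-m/p}y_\kappa^{p'}$ on $\Ok$, and $e'\sim e^{p-1}$. By the other two terms, the $L_p$-mean of $Te$ over $\Ok$ is at most $Ce_\kappa$, and the $L_{p'}$-mean of $T'e'$ is at most $Ce'_\kappa$.

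(ii) Define the nonnegative functions
$$\phi_0=\frac{e}{\nu w},\qquad\phi_1=\frac{Te}{\nu w},\qquad\psi_1=wT'e'.$$
Then $\phi_1\in E_1$, and
\begin{equation}\label{two}
(\omega+\cA)\phi_1=\nu\phi_0,\qquad\int\psi_1(\omega+\cA)\zeta=\int\nu we'\zeta\quad(\zeta\in\cD_0).
\end{equation}
Elliptic regularity gives $\phi_1\in W^2_{q,loc}(\M)$ for all $q<\infty$.

Suppose that $\psi_1\in L_{q,loc}$, as is the case for $q=p'$. Let $v$ be the product of $\psi_1\sqrt{\det g}$ with a cut-off function in a chart. By \eqref{two}, $|\int vL_\kappa\zeta\,dx|\le C\|\zeta\|_{W^1_{q'}}$ for smooth compactly supported $\zeta$ vanishing on $\partial\Xk$. Lemma~\ref{model} implies $v\in\mathring W^1_q$. After finitely many applications of Sobolev's embedding, we find that $\psi_1\in W^1_{2,loc}(\M)$ with zero trace.

Now drop the nonnegative terms containing $\omega$ from \eqref{two} and divide by $\nu_\kappa$. On $\Qk$, the functions $\phi_1$ and $\psi_1$ become nonnegative weak subsolutions of divergence form equations. These are elliptic with bounded coefficients, uniformly in $\kappa$, and their right sides are comparable to $\phi_0$ and $we'$. We apply the local maximum principle \cite[Theorems~8.17, 8.25]{GT}. It bounds the supremum over $r_*\Qk$ by a constant times the sum of the $L_q$-mean over $\Qk$, for any $q>1$, and the supremum of the right side. By (i) and (M1),
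$$\phi_1\le C\phi_0,\qquad\psi_1\le Cwe'\qquad\text{on }\M.$$

(iii) As $\phi_0$ is a weight, $|\cA\phi_0|\le C_2\nu\phi_0$. So $\phi=\phi_0+C_2\phi_1$ satisfies $(\omega+\cA)\phi\ge0$ and $\phi\sim\phi_0$. Consequently $h=w^p(\nu\phi)^{p-1}\sim we'$. By \eqref{two}, $\phi$ and a large multiple of $\psi_1$ form an $\omega$-barrier.
\end{proof}

\subsection{\bf Power weights on manifolds with singular ends}
In this subsection $\lambda>0$ and $\rho\le1$, and $o(1)$ denotes a quantity tending to zero uniformly as $\rho\to0$. We write $\cA'$ for the formal transpose of the scalar operator $\cA$.

\begin{lem}\label{power}
Let $a_0$ and $a_1\in C^1$ be real, with $|\dv a_1|\le C\nu$. Let $s,k\in\R$. Suppose that, for some $\delta>0$ and wherever $\rho$ is small enough,
$$\cA\rho^s\ge\delta\nu\rho^s,\qquad\cA'\rho^{\lambda-k-s}\ge\delta\nu\rho^{\lambda-k-s}.$$
Then $(p,\rho^{\lambda-s-k/p})$ has an $\omega$-barrier for large $\omega$. If the inequalities hold on all of $\M$, one can take $\omega=0$, and no restriction on $\lambda$ or $\rho$ is needed.
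\end{lem}
\begin{proof}
For $\phi=\rho^s$ we have $h=\rho^{\lambda-k-s}$. Everywhere $|\cA\phi|\le C\nu\phi$ and $|\cA'h|\le C\nu h$, and $\nu$ is bounded on each set $\{\rho\ge r\}$. So, after a large $\omega$ is added to the operators, both inequalities hold on $\M$. Take $\psi=h/\delta$.
\end{proof}

We impose the following conditions, with constants $k,\beta,\gamma\in\R$.
\begin{itemize}
\item[(E1)] $|\nabla\rho|\sim1$ where $\rho$ is small, and $\rho\Delta\rho=(k-1)|\nabla\rho|^2+o(1)$.
\item[(E2)] $\vec a=\rho^{2-\lambda}{\rm id}$, $\ \rho^{\lambda-1}a_1=\beta\gd\rho+o(1)$, and $\rho^\lambda a_0=\gamma|\nabla\rho|^2+o(1)$.
\end{itemize}
The errors in (E2) may be complex. The number $k$ plays the role of the codimension of the singular set. The manifolds of \cite[Theorem~5.18]{Shao} satisfy (E1) with $k=1$, and the next result takes the place of that theorem.

\begin{theorem}\label{main}
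Let $\rho\le1$, $\lambda>0$, $\lambda'\in\R$, $1<p<\infty$, and assume {\rm(E1)} and {\rm(E2)}. Put
$$I(z)=\gamma-z(z+k-\lambda-\beta),\qquad s=\lambda-\lambda'+\sigma-\tau-k/p.$$
\begin{itemize}
\item[(a)] If $I(s)>0$, then \eqref{gen} holds on the $(\sigma,\tau)$-tensor bundle. Moreover, $\omega+\cA$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ for large $\omega$, and $\cA$ has maximal regularity as in Corollary~\ref{MR}.
\item[(b)] Let $V=\C$ and $\inf\rho=0$. Suppose that the level sets $\{\rho=r\}$ are compact and disjoint from $\partial\M$ for small $r$, and that $I$ has a real zero. Then \eqref{gen} holds only if $I(s)>0$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) The weight is $w=\rho^{\lambda-s-k/p}$. Let
$$\cA_0=-\rho^\beta\dv(\rho^{2-\lambda-\beta}\gd\,\cdot)+\gamma\nu|\nabla\rho|^2.$$
By (E2), $\|(\cA-\cA_0)u\|\le\eps\|u\|_{1,\nu w}+C_\eps\|u\|_{1,\sqrt\nu w}$ for every $\eps>0$. By \eqref{interp}, this perturbation has relative bound zero. The class $\cH(E_1,E_0)$ is open and is stable under such perturbations \cite[Theorem~I.1.3.1]{Ama95}. In deciding \eqref{gen}, we may thus assume $\cA=\cA_0$. Then (E1) gives
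\begin{equation}\label{indicial}
\cA\rho^z=\big(I(z)|\nabla\rho|^2+o(1)\big)\nu\rho^z,\qquad\cA'=\rho^{-\beta}\cA\rho^\beta.
\end{equation}
Put $s^*=\lambda+\beta-k-s$, so that $I(s^*)=I(s)$. If $I(s)>0$, then Lemma~\ref{power} applies. Proposition~\ref{suff} gives \eqref{gen}, and Corollary~\ref{MR}, applied to the original operator, completes the proof of (a).

(ii) Assume the hypotheses of (b). The metric $g/\rho^2$ is complete, so the flow of $\gd\rho/|\nabla\rho|^2$ identifies the small level sets with each other. The shells $\Omega_r=\{r\le\rho\le2r\}$ are therefore compact and nonempty for small $r$. Let $\Theta(r)=\int_{\{\rho=r\}}|\nabla\rho|\,dS$. By the divergence theorem, the coarea formula and (E1), $r\Theta'(r)/\Theta(r)\to k-1$. Hence $\Omega_r$ has volume $r^{k+o(1)}$. With the notation $[u]_{q,z}=\|\rho^{-z-k/q}u\|_{L_q(\M)}$, this says
\begin{equation}\label{shell}
[\one_{\Omega_r}]_{q,z}=r^{-z+o(1)}.
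\end{equation}

(iii) Suppose that \eqref{gen} holds although $I(s)\le0$. By Theorem~\ref{calculus}(a) we may move $s$ slightly and assume $I(s)<0$. By openness we may then increase $\gamma$ slightly, so that $I$ has two zeros $s_-<s_+$ and still $I(s)<0$.

Let $\cB=\rho^\lambda(\mu+\cA)$ with $\mu$ large. It has an inverse which is bounded for $[\cdot]_{p,s}$. It is also symmetric with respect to $\rho^{-\lambda-\beta}dV_g$, and for this measure $[\cdot]_{p',s^*}$ is the norm dual to $[\cdot]_{p,s}$. Therefore
\begin{equation}\label{lower}
[u]_{q,z}\le C[\cB u]_{q,z},\qquad u\in\cD_0,
\end{equation}
both for $(q,z)=(p,s)$ and for $(q,z)=(p',s^*)$. Since $s+s^*=s_-+s_+$, one of these pairs has $z<s_-$. Fix that pair, and choose $z<z'<s_-<t<s_+$.

By (i) and Proposition~\ref{suff}, we may take $\mu$ so large that $\cB$ also has a positive inverse $G$ on the space with norm $[\cdot]_{q,t}$. As $\rho\le1$ and $t>z$, the range of $G$ lies in $W^2_q(\rho^{-z-k/q})$. By density, \eqref{lower} gives $[GF]_{q,z}\le C[F]_{q,z}$ for all bounded $F$ with compact support.

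(iv) We have $I(z')<0$ and $\mu\rho^\lambda=o(1)$. So \eqref{indicial} gives $\cB\rho^{z'}\le0$ on $\{\rho\le2r\}$ for some small $r$. Let $\xi:\R\to[0,1]$ be smooth, with $\xi=0$ on $(-\infty,1]$ and $\xi=1$ on $[2,\infty)$. For large $n$, the function $v_n=\xi(n\rho)(1-\xi(\rho/r))\rho^{z'}$ belongs to $\cD_0$, and
$$\cB v_n\le F_n+F,\qquad F_n=Cn^{-z'}\one_{\Omega_{1/n}},\quad F=C\one_{\Omega_r}.$$
Thus $v_n\le GF_n+GF$. By \eqref{shell}, $[GF_n]_{q,z}\le Cn^{z-z'+o(1)}\to0$. It follows that $\rho^{z'}\le GF$ almost everywhere on $\{\rho<r\}$. But $[GF]_{q,t}<\infty$, whereas $[\rho^{z'}\one_{\Omega_{1/n}}]_{q,t}=n^{t-z'+o(1)}\to\infty$. This contradiction proves (b).
\end{proof}

\begin{remark}
For $k=1$ and $\beta=\gamma=0$, the zeros of $I$ are $0$ and $\lambda-1$, which gives \eqref{range}. The value $\lambda=1$, excluded in \cite{Shao}, is allowed: for $k=1$, part (a) provides admissible weights whenever $\beta^2+4\gamma>0$. Unlike Theorem~\ref{char}, part (b) does not presuppose positivity of the semigroup. We make no claim of necessity for tensor fields. Non-real zeros are covered, on smooth domains, by Theorem~\ref{domain} below.
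\end{remark}

\section{\bf Applications}

\subsection{\bf The Laplace operator}
Let $\M$ be the complement of a closed submanifold of codimension $k\ge1$ in a closed Riemannian manifold. Let $\rho\le1$ be smooth and positive, and equal to the distance to the submanifold near it. This is a singular manifold \cite[Theorem~1.6]{Ama14}, and $\rho\Delta\rho=k-1+O(\rho)$. By Theorem~\ref{main} with $\lambda=2$, the scalar operator $-\Delta$ satisfies \eqref{gen} if and only if $\lambda'+k/p$ lies strictly between $2$ and $k$.

Now let $\Omega\subsetneq\R^m$ be any nonempty open set, $d={\rm dist}(\cdot,\partial\Omega)$, and let $\rho\sim d$ be a regularized distance. Slightly enlarged Whitney cubes make $\Omega$ a singular manifold without boundary. We take $\cA=-\Delta$ and $\lambda=2$, so that
$$E_1=\{u:\ u,\ d^{-2}u,\ d^{-1}\nabla u,\ \nabla^2u\in L_p(w)\}.$$

\begin{theorem}\label{rough}
Suppose that Hardy's inequality $\|u/d\|_{L_2}\le C\|\nabla u\|_{L_2}$ holds on $C_c^\infty(\Omega)$. Let $\Psi_1,\Psi_2$ be positive, locally bounded superharmonic functions, and let $w$ be a weight with
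$$w^p\sim d^{2p-2}\,\Psi_1^{a}\,\Psi_2^{-b(p-1)},\qquad a,b\in[0,1).$$
Then $-\Delta$, with domain $E_1$, has a bounded $H^\infty$-calculus in $L_p(w)$ of angle less than $\pi/2$. For $r>0$, its resolvent $(r-\Delta)^{-1}$ is consistent with that of the Dirichlet Laplacian in $L_2(\Omega)$. If $w$ is a power of $\rho$, the angle is zero.
\end{theorem}
\begin{proof}
(i) By Hardy's inequality, the equation $-\Delta\Psi_0=\delta\nu\Psi_0$ has a positive solution for small $\delta>0$ (the Allegretto--Piepenbrink theorem, cf.\ \cite{Anc}). For small $\eta>0$ put $\phi=\Psi_2^b\Psi_0^\eta$ and $\psi=\Psi_1^a\Psi_0^{(p-1)\eta}$. The function $x^by^\eta$ is concave and nondecreasing in both variables if $b+\eta\le1$. Hence $-\Delta\phi\ge\eta\delta\nu\phi$, and likewise $-\Delta\psi\ge(p-1)\eta\delta\nu\psi$. For nonsmooth $\Psi_1,\Psi_2$ these inequalities follow by mollification. Locally bounded superharmonic functions lie in $W^1_{2,loc}$, and $\psi\sim w^p(\nu\phi)^{p-1}$. So $\phi$ and a multiple of $\psi$ form a $0$-barrier. Proposition~\ref{suff} and Theorem~\ref{calculus} give the first assertion.

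(ii) Let $\cR_2(\mu)$ be the Dirichlet resolvent in $L_2(\Omega)$. For $r>0$ and $0\le f\in\cD_0$, the function $\cR_2(r)f$ is the least nonnegative solution of $(r-\Delta)u=f$. Thus $0\le\cR_2(r)f\le\cR(r)f$, and $\cR_2(r)$ is bounded for the norm of $E_0$. It agrees with $\cR(r)$ on the dense subspace $(r-\Delta)\cD_0$, hence on $E_0\cap L_2$.

(iii) Let $w$ be a power of $\rho$, $\theta<\pi$, $\mu\in\Sigma_\theta$ and $r=|\mu|$. Put $U=\{\rho\ge\eps r^{-1/2}\}$ with $0<\eps<1$. The complex time Gaussian bounds \cite[Section~3.4]{Dav} show that the kernel of $\cR_2(\mu)$ is dominated by
$$C\int_0^\infty e^{-crt}\,t^{-m/2}e^{-c|x-y|^2/t}\,dt.$$
For $x,y\in U$ we have $\rho(x)/\rho(y)\le C_\eps(1+\sqrt r|x-y|)$. Young's inequality therefore gives $\|\one_U\cR_2(\mu)\one_U\|\le C_\eps/r$. On the other hand, $\one_{\Omega\setminus U}\cR(r)$ has norm at most $C\eps/r$ in $E_0$ by (i), and in $L_2$ by Hardy's inequality. We fix $\eps$ small, independently of $\mu$.

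Let $u\in\cD_0$ and $f=(\mu-\Delta)u$. A Neumann series, convergent in both spaces, defines
$$v=\cR(r)\big(1-(r-\mu)\one_{\Omega\setminus U}\cR(r)\big)^{-1}f,$$
and $r\|v\|\le C\|f\|$. We have $(\mu-\Delta)v=f-(r-\mu)\one_Uv$, so that $u=v+(r-\mu)\cR_2(\mu)\one_Uv$. Hence $r\|\one_Uu\|\le C_\eps\|f\|$. Using (i) once more,
$$\|\nu u\|\le C\|(r-\Delta)u\|\le C\big(\|f\|+2r\|\one_Uu\|+2\eps^2\|\nu u\|\big),$$
and thus $\|\nu u\|\le C_\eps\|f\|$. Lemma~\ref{apriori} and the method of continuity give (R$_{0,\theta}$) for every $\theta<\pi$. Theorem~\ref{calculus} completes the proof.
\end{proof}

\begin{remark}
These weights include the superharmonic weights of \cite{Seo}. If $\Omega$ also carries a superharmonic function comparable to $d^\alpha$ with $\alpha>0$, we obtain a calculus of angle zero in $L_p(\Omega,d^\vartheta dx)$ for
$$2p-2-(p-1)\alpha<\vartheta<2p-2+\alpha.$$
Every bounded Lipschitz domain satisfies the hypotheses with some $\alpha>0$; see \cite{Anc,Seo}. A convex domain satisfies them with $\alpha=1$, because $d$ is concave. So the whole interval $p-1<\vartheta<2p-1$, obtained in \cite{LLRV} for bounded $C^1$-domains, is admissible on all convex domains. There the estimate of Theorem~\ref{calculus}(c) covers $-p-1<\vartheta<2p-1$.
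\end{remark}

\subsection{\bf Degenerate and singular equations on smooth domains}
Let $\Omega\subset\R^m$ be a bounded smooth domain with inner unit normal $n$. Let $\rho\le1$ be smooth and positive in $\Omega$, and equal to $d$ near $\partial\Omega$. Consider
\begin{equation}\label{euclid}
\cA u=-\partial_i(\rho^{2-\lambda}a^{ij}\partial_ju)+\rho^{1-\lambda}b^j\partial_ju+\rho^{-\lambda}cu,
\end{equation}
with real coefficients $a^{ij},b^j\in C^1(\bar\Omega)$ and $c\in C(\bar\Omega)$, where $(a^{ij})$ is symmetric and positive definite on $\bar\Omega$. For $y\in\partial\Omega$ put
$$I_y(z)=-(a^{ij}n_in_j)(y)\,z(z+1-\lambda)+(b^jn_j)(y)\,z+c(y).$$

\begin{theorem}\label{domain}
Let $\lambda>0$, $\lambda'\in\R$, $1<p<\infty$ and $s=\lambda-\lambda'-1/p$. Then \eqref{gen} holds on $\Omega$, with $V=\C$, if and only if $I_y(s)>0$ for all $y\in\partial\Omega$. In that case the conclusions of Corollary~\ref{MR} hold.
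\end{theorem}
\begin{proof}
(i) We have $\cA\rho^z=(I_y(z)+o(1))\nu\rho^z$, where $y$ is the nearest boundary point. The transpose $\cA'$ is again of the form \eqref{euclid}, and its polynomial is $I_y(\lambda-1-z)$. Sufficiency now follows from Lemma~\ref{power} with $k=1$ and Proposition~\ref{suff}.

(ii) Suppose that \eqref{gen} holds and that $I_y(s)\le0$ for some $y$. Let $s_\pm$ be the zeros of $I_y$, with $\Rp s_-\le\Rp s_+$. By Theorem~\ref{calculus}(a) we may assume that $s<\Rp s_-$ or $s>\Rp s_+$. Uniformly for large $\mu$,
\begin{equation}\label{scale}
\|\rho^{-s-1/p}u\|_{L_p}\le C\|\rho^{\lambda-s-1/p}(\mu+\cA)u\|_{L_p},\qquad u\in C_c^\infty(\Omega).
\end{equation}
By duality, the same estimate holds with $(\cA',p',\lambda-1-s)$ in place of $(\cA,p,s)$. This substitution interchanges the two cases. It is thus enough to contradict \eqref{scale} when $s<\Rp s_-$.

(iii) Choose coordinates with $y=0$ and $n(y)=e_m$. For $v\in C_c^\infty(\{x_m>0\})$, insert $u=v(\cdot/\eps)$ and $\mu=\eps^{-\lambda}$ in \eqref{scale}, and let $\eps\to0$. This yields \eqref{scale} on the half-space, with $\rho=x_m$, $\mu=1$ and the coefficients frozen at $y$. Next take $v=\xi(x'/R)U(x_m)$, where $0\ne\xi\in C_c^\infty(\R^{m-1})$, and let $R\to\infty$. We arrive at
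\begin{equation}\label{ode}
\|x^{-s-1/p}U\|_{L_p}\le C\big\|x^{-s-1/p}\big(I_y(x\partial_x)+x^\lambda\big)U\big\|_{L_p},\qquad U\in C_c^\infty(0,\infty).
\end{equation}
The operator on the right annihilates
$$U_0(x)=x^{(s_-+s_+)/2}K_{(s_+-s_-)/\lambda}\Big(\frac{2x^{\lambda/2}}{\lambda\sqrt{a^{mm}(y)}}\Big),$$
where $K$ is the modified Bessel function of the second kind. Both $U_0$ and $xU_0'$ are $O(x^{\Rp s_-}|\log x|)$ at $0$, and they decay faster than any power at $\infty$. So their products with $x^{-s-1/p}$ lie in $L_p$. Take $U=\chi(\eps\log x)U_0$ with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. As $\eps\to0$, the right side of \eqref{ode} tends to zero, while the left side has a positive limit. This is a contradiction.
\end{proof}

\subsection{\bf Operators of Heston type}
Finally, let $\Omega=\{x_m>0\}$ and $\rho=x_m$, and let the coefficients $a^{ij},b^j,c$ in \eqref{euclid} be constant. Then $I=I_y$ does not depend on $y$. This is the homogeneous constant coefficient case of the generalized Heston operator in \cite[Section~6.3]{Shao}. The degeneracy of the Heston model itself corresponds to $\lambda=1$, which is excluded there.

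\begin{theorem}
Let $\lambda,\lambda'\in\R$, $1<p<\infty$ and $w=x_m^{\lambda'}$. If $I(\lambda-\lambda'-1/p)>0$, then $\cA$, with domain $E_1$, has a bounded $H^\infty$-calculus in $L_p(w)$ of angle less than $\pi/2$. For $\lambda>0$, this inequality is also necessary for $\cA\in\cH(E_1,E_0)$.
\end{theorem}
\begin{proof}
With $s=\lambda-\lambda'-1/p$, the identities $\cA\rho^s=I(s)\nu\rho^s$ and $\cA'\rho^{\lambda-1-s}=I(s)\nu\rho^{\lambda-1-s}$ hold on all of $\Omega$. Lemma~\ref{power} provides a $0$-barrier, so Proposition~\ref{suff} and Theorem~\ref{calculus} apply. Steps (ii) and (iii) of the preceding proof give the necessity without change.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ama95} H. Amann, {\em Linear and Quasilinear Parabolic Problems, Vol.~I}. Birkh\"auser, 1995.
\bibitem{Ama13} H. Amann, Function spaces on singular manifolds. Math. Nachr. 286 (2013); arXiv:1106.2033.
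\bibitem{Ama13b} H. Amann, Parabolic equations on uniformly regular Riemannian manifolds and degenerate initial boundary value problems. arXiv:1403.2418.
\bibitem{Ama14} H. Amann, Uniformly regular and singular Riemannian manifolds. In {\em Elliptic and Parabolic Equations}, Springer Proc. Math. Stat. 119, 2015.
\bibitem{Anc} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$. J. London Math. Soc. (2) 34 (1986).
\bibitem{CLW} P.A. Cioica-Licht, E. Lorist, P.T. Werner, $H^\infty$-calculus for the Dirichlet Laplacian on conical domains. arXiv:2509.09519.
\bibitem{CJR} R. Coifman, P.W. Jones, J.L. Rubio de Francia, Constructive decomposition of BMO functions and factorization of $A_p$ weights. Proc. Amer. Math. Soc. 87 (1983).
\bibitem{CSS} S. Coriasco, E. Schrohe, J. Seiler, Bounded $H_\infty$-calculus for differential operators on conic manifolds with boundary. arXiv:math/0507081.
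\bibitem{Dav} E.B. Davies, {\em Heat Kernels and Spectral Theory}. Cambridge University Press, 1989.
\bibitem{DH} E.B. Davies, A.M. Hinz, Explicit constants for Rellich inequalities in $L_p(\Omega)$. Math. Z. 227 (1998).
\bibitem{DV} G. Dore, A. Venni, On the closedness of the sum of two closed operators. Math. Z. 196 (1987).
\bibitem{DR} X.T. Duong, D.W. Robinson, Semigroup kernels, Poisson bounds, and holomorphic functional calculus. J. Funct. Anal. 142 (1996).
\bibitem{Gag} E. Gagliardo, On integral transformations with positive kernel. Proc. Amer. Math. Soc. 16 (1965).
\bibitem{GT} D. Gilbarg, N.S. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.
\bibitem{HSU} H. Hess, R. Schrader, D.A. Uhlenbrock, Kato's inequality and the spectral distribution of Laplacians on compact Riemannian manifolds. J. Differential Geom. 15 (1980).
\bibitem{KKW} N. Kalton, P. Kunstmann, L. Weis, Perturbation and interpolation theorems for the $H^\infty$-calculus with applications to differential operators. Math. Ann. 336 (2006).
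\bibitem{KR} I. Kim, J. Ryu, Weighted $L_p$-theory for degenerate and singular elliptic equations with variably partially BMO coefficients. arXiv:2612.10565.
\bibitem{Kry99} N.V. Krylov, Weighted Sobolev spaces and Laplace's equation and the heat equations in a half space. Comm. Partial Differential Equations 24 (1999).
\bibitem{Kry08} N.V. Krylov, {\em Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. Amer. Math. Soc., 2008.
\bibitem{LLRV} N. Lindemulder, E. Lorist, F.B. Roodenburg, M.C. Veraar, Functional calculus on weighted Sobolev spaces for the Laplacian on rough domains. arXiv:2507.13478.
\bibitem{MNS1} G. Metafune, L. Negro, C. Spina, Degenerate operators on the half-line. arXiv:2201.04398.
\bibitem{MNS2} G. Metafune, L. Negro, C. Spina, A unified approach to degenerate problems in the half-space. arXiv:2201.05573.
\bibitem{MOSS} G. Metafune, N. Okazawa, M. Sobajima, C. Spina, Scale invariant elliptic operators with singular coefficients. J. Evol. Equ. 16 (2016).
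\bibitem{SS} E. Schrohe, J. Seiler, Bounded $H_\infty$-calculus for cone differential operators. arXiv:1706.07232.
\bibitem{Seo} J. Seo, Sobolev space theory for Poisson's and the heat equations in non-smooth domains via superharmonic functions and Hardy's inequality. arXiv:2304.10451.
\bibitem{Shao} Y. Shao, Singular parabolic equations of second order on manifolds with singularities. arXiv:1502.06696.
\end{thebibliography}

\end{document}
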